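\documentclass[leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overset}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
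\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Schwarz inequality, Coulhon-Varopoulos dimension\\ and summability of Hodge-Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Arhancet: if a symmetric sub-Markovian semigroup on a finite von Neumann algebra has completely bounded norm $O(t^{-d/2})$ from $\Lp^1$ into $\Lp^\infty$ for small times, then its Hodge-Dirac operator is $d^+$-summable. The proof applies the Schwarz inequality for completely positive maps to a column of orthonormal elements. It needs no integral kernels, vector-valued $\Lp^p$-spaces, interpolation or injectivity, and its constants are explicit. The same matrix also gives a direct proof that the algebra is injective.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

Let $\cM$ be a von Neumann algebra with a normal finite faithful trace $\tau$. A symmetric sub-Markovian semigroup $(T_t)_{t \geq 0}$ on $\cM$ acts on $\Lp^2(\cM)$ as $T_t=\e^{-tA}$ for a positive selfadjoint operator $A$. By the work of Cipriani and Sauvageot \cite{CiS03}, we have $A=\partial^*\partial$ for a closed derivation $\partial$ with values in a Hilbert bimodule $\cH$. The Hodge-Dirac operator of the semigroup is the selfadjoint operator
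\begin{equation}
\label{def-D}
D \eqdef
\begin{bmatrix}
0 & \partial^* \\
\partial & 0
\end{bmatrix}
\quad \text{on } \Lp^2(\cM) \oplus_2 \cH .
\end{equation}

Two dimensions are attached to these data. The spectral dimension is the infimum of the numbers $p>0$ for which $|D|^{-1}$, taken to be zero on $\Ker D$, lies in the weak Schatten space $S^{p,\infty}$. The completely bounded local Coulhon-Varopoulos dimension is the infimum of the numbers $d>0$ for which there is a constant $C$ with
\begin{equation}
\label{CV}
\norm{T_t}_{\cb,\Lp^1(\cM) \to \Lp^\infty(\cM)} \leq C t^{-\frac{d}{2}}, \quad 0<t \leq 1.
\end{equation}
The main theorem of \cite{Arh24} says that the first dimension never exceeds the second. We prove it in its strongest form \cite[Theorem 1.1, Corollaries 4.6 and 4.7]{Arh24}, that is, with the endpoint $p=d$ and for an arbitrary $\cM$. Below, $N(\lambda)$ is the rank of the spectral projection $1_{[0,\lambda]}(A)$ and $s_n$ denotes the $n$-th singular value.

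\begin{thm}
\label{thm-main}
Suppose that a symmetric sub-Markovian semigroup $(T_t)_{t \geq 0}$ on $(\cM,\tau)$ satisfies \eqref{CV}, and put $\kappa \eqdef \e^2C\tau(1)$. Then the following assertions hold.
\begin{enumerate}
\item For $0<t \leq 1$, the operator $T_t$ is trace-class on $\Lp^2(\cM)$ and $\tr T_t \leq 2^{\frac d2}C\tau(1)\,t^{-\frac d2}$.
\item For $\lambda \geq 1$, we have $N(\lambda) \leq \kappa\lambda^{\frac d2}$.
\item The operator $|D|^{-1}$ is compact and $s_n(|D|^{-1}) \leq (2\kappa/n)^{\frac1d}$ for every integer $n>2\kappa$.
\end{enumerate}
In particular, $|D|^{-1}$ belongs to $S^{d,\infty}$, the operator $|D|^{-p}$ is trace-class for all $p>d$, and the spectral dimension is at most $d$.
\end{thm}

The difficulty is to estimate a Hilbert-Schmidt norm by a completely bounded norm. In \cite[Proposition 4.5]{Arh24}, this is done by passing to the completely bounded norm from $\Lp^2$ into $\Lp^\infty$, representing the operator by a kernel through the slice map property, and comparing two norms of this kernel by interpolation of Pisier's vector-valued noncommutative $\Lp^p$-spaces \cite{Pis98}. These spaces require $\cM$ to be hyperfinite. The general case therefore also rests on a separate injectivity theorem \cite[Theorem 1.2]{Arh24}, which is deduced from \cite[Theorem 3.15]{CiS17}, and on Connes' theorem that injective algebras are hyperfinite. The second proof in \cite[Section 5]{Arh24} goes through the same proposition. We know of no other proof in the literature.

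That proposition makes no use of complete positivity, although every $T_t$ has this property. Using it reduces the estimate to one line. If $x_1,\dots,x_n \in \cM$ are orthonormal in $\Lp^2(\cM)$ and $Y$ is the column with entries $T_t(x_i)$, then
$$
\Big\Vert\sum_{i=1}^n T_t(x_i)^*T_t(x_i)\Big\Vert
=\norm{Y^*Y}
=\norm{YY^*}
\leq \norm{[T_t(x_ix_j^*)]}
\leq \norm{T_t}_{\cb,\Lp^1(\cM) \to \Lp^\infty(\cM)}.
$$
The first inequality is the Schwarz inequality and the second comes from the definition of the completely bounded norm. Applying $\tau$ bounds the Hilbert-Schmidt norm of $T_t$.

The ingredients have a history. For a positive kernel $K$ with $\int K(x,y)\,\mathrm{d}y \leq 1$, the previous line amounts to Bessel's inequality followed by $\int K(x,y)^2\,\mathrm{d}y \leq \norm{K}_\infty$. Heat kernel bounds have long been turned into eigenvalue bounds in this way, see \cite{ChL81} and \cite[Chapter 2]{Dav89}. The Schwarz inequality we use is due to Choi \cite{Cho74}. The matrix $[T(x_ix_j^*)]$ is a finite part of a Choi matrix. Its relation with completely bounded norms goes back to the Effros-Ruan theorem \cite{EfR90}, and is exploited for quantum Markov semigroups by Gao, Junge and LaRacuente \cite[Section 3]{GJL20}, see also \cite{GaR22} and \cite{GJLL22}. The same matrix and the identity $\norm{Y^*Y}=\norm{YY^*}$ appear in \cite[Corollary 2.14]{HJLW24} in connection with the Pimsner-Popa inequality. The passage from $A$ to $D$ is the one of \cite{Arh24}. Our contribution is the way these facts are combined in Proposition \ref{prop-Bessel}.

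Injectivity plays no part in our proof of Theorem \ref{thm-main}. It can nevertheless be read off from the same matrix, which gives a direct proof of \cite[Theorem 1.2]{Arh24}.

\begin{thm}
\label{thm-inj}
Suppose that $(\cM,\tau)$ carries a symmetric sub-Markovian semigroup $(T_t)_{t \geq 0}$ such that $T_t$ is completely bounded from $\Lp^1(\cM)$ into $\Lp^\infty(\cM)$ for each $0<t \leq 1$. Then $\cM$ is injective.
\end{thm}

\paragraph{Structure of the paper}
Section \ref{sec-prelim} fixes the definitions and states the standard facts that we need. Theorem \ref{thm-main} is proved in Section \ref{sec-dim} and Theorem \ref{thm-inj} in Section \ref{sec-inj}. Section \ref{sec-final} discusses the scope of the method.

\section{Preliminaries}
\label{sec-prelim}

\paragraph{Noncommutative $\Lp^p$-spaces}
For $p=1,2$, the space $\Lp^p(\cM)$ is the completion of $\cM$ for the norm $\norm{x}_p \eqdef \tau(|x|^p)^{1/p}$, and $\Lp^\infty(\cM) \eqdef \cM$. The scalar product of $\Lp^2(\cM)$ is $\la x,y \ra \eqdef \tau(x^*y)$, and $\cM$ acts on this space by left multiplication. We make no separability assumption.

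As in \cite[Section 2]{Arh24} and \cite[Chapter 7]{Pis03}, the operator space $\Lp^1(\cM)$ is the opposite of the predual $\cM_*$, through the map $f \mapsto \tau(f\,\cdot)$. Written out, this definition reads
\begin{equation}
\label{norm-L1}
\norm{[f_{ij}]}_{\M_n(\Lp^1(\cM))}
=\norm{y \mapsto [\tau(f_{ji}y)]_{i,j}}_{\cb,\cM \to \M_n}.
\end{equation}
For a linear map $T \colon \cM \to \cM$, we abbreviate $c(T) \eqdef \norm{T}_{\cb,\Lp^1(\cM) \to \Lp^\infty(\cM)}$. Thus $c(T)$ is the least constant such that
\begin{equation}
\label{def-c}
\norm{[T(f_{ij})]}_{\M_n(\cM)} \leq c(T) \norm{[f_{ij}]}_{\M_n(\Lp^1(\cM))}, \quad n \geq 1,\ f_{ij} \in \cM.
\end{equation}

\paragraph{Schwarz inequality}
A completely positive map $S$ between unital $\mathrm{C}^*$-algebras with $\norm{S(1)} \leq 1$ satisfies
\begin{equation}
\label{Schwarz}
S(z)S(z)^* \leq S(zz^*).
\end{equation}
Indeed, Stinespring's theorem \cite[Theorem 4.1]{Pau02} gives $S=V^*\pi(\cdot)V$ with $\pi$ a $*$-representation and $\norm{V}^2=\norm{S(1)}$, and we have $VV^* \leq 1$.

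\paragraph{Symmetric sub-Markovian semigroups}
By this term we mean a weak* continuous semigroup of normal completely positive contractions $T_t \colon \cM \to \cM$ such that $\la T_t(x),y \ra=\la x,T_t(y) \ra$ for all $x,y \in \cM$. These maps extend to a strongly continuous semigroup $(\e^{-tA})_{t \geq 0}$ of selfadjoint contractions on $\Lp^2(\cM)$, see \cite[Section 5]{JMX06}.

\paragraph{Hodge-Dirac operators}
Of the derivation $\partial$ we only use that it is a closed densely defined operator from $\Lp^2(\cM)$ into a Hilbert space with $\partial^*\partial=A$. Its polar decomposition \cite[Section VI.2.7]{Kat76} is $\partial=UA^{1/2}$, where $U$ is a partial isometry from $(\Ker A)^\perp$ onto $(\Ker \partial\partial^*)^\perp$, and we have $\partial\partial^*=UAU^*$. Since $D^2=A \oplus \partial\partial^*$, it follows that
\begin{equation}
\label{doubling}
\rank 1_{(0,\lambda]}(D^2)=2\rank 1_{(0,\lambda]}(A), \quad \lambda>0.
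\end{equation}

\paragraph{Schatten ideals}
A compact operator $R$ belongs to $S^{p,\infty}$ if $s_n(R)=O(n^{-1/p})$. For a bounded operator $R$, the square $\norm{R}_{S^2}^2=\tr R^*R$ of the Hilbert-Schmidt norm is the supremum of $\sum_i \norm{R\xi_i}^2$ over all finite orthonormal families $(\xi_i)$.

\section{A Bessel inequality and the spectral dimension}
\label{sec-dim}

We test the completely bounded norm on a single type of matrix.

\begin{lemma}
\label{lemma-test}
Let $x_1,\dots,x_n \in \cM$ be orthonormal in $\Lp^2(\cM)$. Every linear map $T \colon \cM \to \cM$ satisfies
\begin{equation}
\label{test}
\norm{[T(x_ix_j^*)]}_{\M_n(\cM)} \leq c(T).
\end{equation}
\end{lemma}

\begin{proof}
Let $V \colon \mathbb{C}^n \to \Lp^2(\cM)$ be the isometry which sends the $i$-th basis vector to $x_i$. Put $f_{ij} \eqdef x_ix_j^*$. For $y \in \cM$, the trace property gives $\tau(f_{ji}y)=\tau(x_i^*yx_j)=\la x_i,yx_j \ra$. So the map in \eqref{norm-L1} is the compression $y \mapsto V^*yV$, which is completely contractive. Hence $\norm{[f_{ij}]}_{\M_n(\Lp^1(\cM))} \leq 1$, and \eqref{def-c} yields the claim.
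\end{proof}

\begin{prop}
\label{prop-Bessel}
Let $T \colon \cM \to \cM$ be a completely positive contraction with $c(T)<\infty$. If $x_1,\dots,x_n \in \cM$ are orthonormal in $\Lp^2(\cM)$, then
\begin{equation}
\label{Bessel}
\Big\Vert\sum_{i=1}^n T(x_i)^*T(x_i)\Big\Vert_{\cM} \leq c(T).
\end{equation}
Consequently, $T$ extends to a Hilbert-Schmidt operator on $\Lp^2(\cM)$ with
\begin{equation}
\label{HS}
\norm{T}_{S^2}^2 \leq \tau(1)\,c(T).
\end{equation}
\end{prop}

\begin{proof}
Let $X \in \M_n(\cM)$ have first column $(x_1,\dots,x_n)$ and zeros elsewhere, so that $XX^*=[x_ix_j^*]$. Put $S \eqdef \mathrm{Id}_{\M_n} \ot T$ and $Y \eqdef S(X)$. The map $S$ is completely positive and $\norm{S(1)}=\norm{T(1)} \leq 1$. The $(1,1)$ entry of $Y^*Y$ is the sum in \eqref{Bessel}, and
$$
\norm{Y^*Y}
=\norm{YY^*}
\ov{\eqref{Schwarz}}{\leq} \norm{S(XX^*)}
=\norm{[T(x_ix_j^*)]}
\ov{\eqref{test}}{\leq} c(T).
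$$
This proves \eqref{Bessel}. Applying $\tau$ to the sum, we get
$$
\sum_{i=1}^n \norm{T(x_i)}_2^2 \leq \tau(1)\,c(T).
$$
The case $n=1$ shows that $T$ is bounded on $\Lp^2(\cM)$. Any finite orthonormal family of $\Lp^2(\cM)$ is a limit of orthonormal families of $\cM$: approximate each vector by elements of $\cM$ and apply the Gram-Schmidt process, which is continuous on linearly independent tuples. So the last inequality holds for all finite orthonormal families of $\Lp^2(\cM)$, and this is \eqref{HS}.
\end{proof}

The theorem now follows from the spectral theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{HS} and \eqref{CV}, we have
\begin{equation}
\label{heat}
\tr \e^{-2tA}=\norm{T_t}_{S^2}^2 \leq C\tau(1)\,t^{-\frac d2}, \quad 0<t \leq 1.
\end{equation}

1. Replace $t$ by $t/2$ in \eqref{heat}.

2. For $\lambda \geq 1$, we have $1_{[0,\lambda]}(A) \leq \e^2\e^{-2A/\lambda}$. Take traces and use \eqref{heat} with $t=1/\lambda$.

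3. By the second point and \eqref{doubling},
$$
\rank 1_{(0,\lambda]}(D^2) \leq 2\kappa \max\{1,\lambda\}^{\frac d2}, \quad \lambda>0.
$$
These ranks being finite, the space $(\Ker D)^\perp$ has an orthonormal basis of eigenvectors of $D^2$, with eigenvalues $0<\mu_1 \leq \mu_2 \leq \cdots$ that are finite in number or tend to infinity. Hence $|D|^{-1}$ is compact and its non-zero singular values are the numbers $\mu_n^{-1/2}$. Taking $\lambda=\mu_n$ gives $n \leq 2\kappa\max\{1,\mu_n\}^{d/2}$. If $n>2\kappa$, this forces $\mu_n>1$ and then $\mu_n^{-1/2} \leq (2\kappa/n)^{1/d}$.

The final assertions follow from the third point, since $\sum_n n^{-p/d}<\infty$ for $p>d$.
\end{proof}

\section{Completely positive extensions and injectivity}
\label{sec-inj}

Write $H \eqdef \Lp^2(\cM)$. Recall that $\cM$ is injective if and only if there is a completely positive projection from $\B(H)$ onto $\cM$. We obtain one as a limit of extensions of the maps $T_t$. The next proof is Arveson's Radon-Nikodym construction \cite[Section 1.4]{Arv69}. The underlying idea, to compare the semigroup with the coarse bimodule $H \ot_2 H$, is that of Cipriani and Sauvageot \cite[Theorem 3.15]{CiS17}, whose criterion is more general than Theorem \ref{thm-inj}.

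\begin{prop}
\label{prop-ext}
Every completely positive map $T \colon \cM \to \cM$ with $c(T)<\infty$ extends to a completely positive map $\Phi \colon \B(H) \to \cM$.
\end{prop}

\begin{proof}
Define a sesquilinear form on the algebraic tensor product $\cM \ot H$, which is dense in $H \ot_2 H$, by
$$
q(a \ot \eta,b \ot \zeta) \eqdef \la \eta,T(a^*b)\zeta \ra.
$$
Any $u \in \cM \ot H$ can be written $u=\sum_{i=1}^n a_i \ot \eta_i$ with $a_1,\dots,a_n$ orthonormal. Since $\tau$ is a trace, the elements $x_i \eqdef a_i^*$ are orthonormal too. The matrix $[T(a_i^*a_j)]$ is positive, and its norm is at most $c(T)$ by \eqref{test}. Therefore
$$
0 \leq q(u,u) \leq c(T)\sum_{i=1}^n\norm{\eta_i}^2=c(T)\norm{u}^2,
$$
and $q(u,v)=\la u,Kv \ra$ for a bounded positive operator $K$ on $H \ot_2 H$.

For $x \in \cM$ and $y \in \cM'$, the definition of $q$ gives
$$
q(a \ot \eta,xb \ot y\zeta)=q(x^*a \ot y^*\eta,b \ot \zeta).
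$$
So $K$ commutes with each $x \ot y$, and so does $K^{1/2}$. Define
$$
W \colon H \to H \ot_2 H, \quad W\eta \eqdef K^{\frac12}(1 \ot \eta),
\qquad \text{and} \qquad
\Phi(z) \eqdef W^*(z \ot \mathrm{Id}_H)W, \quad z \in \B(H).
$$
The map $\Phi$ is completely positive. For all $y \in \cM'$ we have $Wy=(\mathrm{Id}_H \ot y)W$, whence $\Phi(z)y=W^*(z \ot y)W=y\Phi(z)$. Thus $\Phi(z)$ belongs to $\cM''=\cM$. Finally, for $x \in \cM$ and $\eta,\zeta \in H$,
$$
\la \eta,\Phi(x)\zeta \ra
=\la 1 \ot \eta,K(x \ot \zeta) \ra
=\la \eta,T(x)\zeta \ra,
$$
so that $\Phi$ extends $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inj}]
For each integer $k \geq 1$, let $\Phi_k \colon \B(H) \to \cM$ be a completely positive extension of $T_{1/k}$. We have $\norm{\Phi_k}=\norm{T_{1/k}(1)} \leq 1$. The pointwise weak* limit of $(\Phi_k)$ along a free ultrafilter is a completely positive map $E \colon \B(H) \to \cM$. By weak* continuity of the semigroup, $E(x)=\lim_k T_{1/k}(x)=x$ for all $x \in \cM$. So $E$ is a projection onto $\cM$.
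\end{proof}

\section{Final remarks}
\label{sec-final}

\paragraph{A pointwise estimate}
Inequality \eqref{Bessel} says more than its trace. Assume \eqref{CV} and let $(u_k)$ be an orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_k$. Each $u_k=\e^{\lambda_k}T_1(u_k)$ lies in $\cM$. Applying \eqref{Bessel} to $T_{1/\lambda}$ gives
$$
\Big\Vert\sum_{\lambda_k \leq \lambda} u_k^*u_k\Big\Vert_{\cM} \leq \e^2C\lambda^{\frac d2}, \quad \lambda \geq 1.
$$
So \eqref{CV} controls the operator norm of the spectral function $\sum_{\lambda_k \leq \lambda} u_k^*u_k$, while the spectral dimension only involves its trace $N(\lambda)$. An example where the two dimensions differ is given in \cite[Section 6]{Arh24}.

\paragraph{Scope of the method}
Proposition \ref{prop-Bessel} does not contain \cite[Proposition 4.5]{Arh24}. The latter bounds $\tr T^2$ in terms of $c(T^2)$ for selfadjoint maps that need not be positive, on an injective algebra. Ours bounds it in terms of $c(T)$ for completely positive contractions, on any finite algebra. Under \eqref{CV}, this change of time only costs the factor $2^{d/2}$ in Theorem \ref{thm-main}. The trace property enters through Lemma \ref{lemma-test}, and we have not treated the non-tracial statements announced in \cite[Section 9]{Arh24}.

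\end{document}
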